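\documentclass[11pt, a4paper, twoside,leqno]{amsart}
\usepackage[centering, totalwidth = 400pt, totalheight = 630pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, url}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cm}{\mathord{\mid}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\cl}{cl}
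\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\leftmargini=2em
\title[First-order notions of regularity and exactness]{The first-order notions of two-dimensional regularity and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each finitely generated $\cat{Cat}$-enriched factorisation system on $\cat{Cat}$ determines notions of regular and exact $2$-category. Bourke and Garner found elementary axioms for three of these infinitely many systems. We determine all the systems for which this can be done: there are exactly \emph{twenty-eight} whose notion of regularity, or equally of exactness, is first-order. We list them, give axioms for each, and show that they are precisely the systems whose notions follow from exactness for (surjective on objects, injective on objects and fully faithful). Neither the comprehensive factorisation nor (strong liberal, conservative) is among them. We also show that the category of strict $n$-categories bears exactly $3n+3$ pullback-stable factorisation systems.
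\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
The subject of this paper is the range of possible meanings of the terms \emph{regular} and \emph{exact} $2$-category. Several definitions have been proposed, among them those of~\cite{BournPenon,CJSV,Street}, and they differ because a functor has more than one reasonable image. Bourke and Garner~\cite{BG} gave a uniform method for producing such definitions. One chooses a factorisation system on $\cat{Cat}$, computed by taking quotients of kernels, and asks that these quotients interact with finite limits as they do in $\cat{Cat}$, in the precise sense of the lex colimits of~\cite{GL}. For the three systems
\begin{enumerate}[(i)]
\item (surjective on objects, injective on objects and fully faithful),
\item (bijective on objects, fully faithful),
\item (bijective on objects and full, faithful),
\end{enumerate}
they reduced this requirement to finitely many elementary axioms. They noted that many other choices are available, and proposed the comprehensive factorisation of~\cite{StreetWalters} and the (strong liberal, conservative) factorisation of~\cite{CJSV} for further study.

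The general definition speaks of embeddings into $2$-toposes, and does not promise that axioms like Barr's exist. So one would like to know which factorisation systems give rise to an elementary theory, what its axioms are, and whether one of these theories contains the rest. We answer all three questions.

Our first main result, Theorem~\ref{thm:classification}, concerns $\cat{Cat}$ alone. Call a factorisation system \emph{definable} if it is generated by functors between finitely presentable categories and its left class is closed under products. We prove that \emph{there are exactly twenty-eight definable factorisation systems on $\cat{Cat}$}. Apart from the isomorphisms, each left class is cut out by two conditions on a functor $f \colon A \to B$. The first asks that $f$ be full, or that it reflect the existence of arrows, or asks nothing. The second asks that $f$ be bijective on objects, or else dense for one of twelve closure operators, such as closure under isomorphisms or under retracts.

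Our second main result, Theorem~\ref{thm:main}, says that this list is also the list of elementary theories. For a finitely generated enriched factorisation system on $\cat{Cat}$, there are only two possibilities. If it is one of the twenty-eight, then its notions of regularity and exactness are each axiomatised by a single first-order sentence, and both follow from exactness for~(i). If it is not, then neither notion can be axiomatised by any set of first-order sentences, and neither follows from exactness for~(i). Thus exactness for~(i), which is Street's notion~\cite{Street} as corrected in~\cite{BG}, is the strongest first-order notion of this kind. Both of the systems proposed in~\cite{BG} fall under the second case.

One might prefer to regard stability under pullback as the mark of regularity. We show that $\cat{Cat}$ has only six stable factorisation systems, with no finiteness or enrichment assumed: the two trivial ones, the systems (i)--(iii), and (surjective on objects and full, faithful and amnestic). The argument works in every dimension, and finds exactly $3n+3$ stable systems on strict $n$-categories.

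Many individual members of these lists are known; the new point is that the lists are complete. Several are strict forms of bicategorical systems such as those in~\cite{DupontVitale}, and stable systems on $n$-categories arise in Xarez's work on monotone--light factorisations~\cite{Xarez}. Left classes closed under products also figure in the enriched model theory of Kamsma and Tendas~\cite{KamsmaTendas}. Over $\cat{Set}$, exactness for any class of lex colimits has a description, in general infinitary, by postulated colimits~\cite[Section~6]{GL}. As for our methods, the passage between products and weak reflections is borrowed from module theory~\cite{CB}; the counting argument in Section~\ref{subsec:density} is modelled on Dunwoody's use of finite presentations to bound splittings of groups~\cite{Dunwoody}; and the use of sheaves to pass from axioms to embeddings follows~\cite{BG}.

Some matters are left aside. As in~\cite{BG}, everything is strict. We treat notions which come from a factorisation system on $\cat{Cat}$; this includes every kernel--quotient system that converges immediately there, but not the others, nor notions such as the isoregularity of~\cite{GambinoTendas} in which only some maps are factorised. Nor do we work out all the implications and coincidences between the notions attached to the twenty-eight systems.

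The paper is arranged as follows. Section~\ref{sec:finitary} introduces definable factorisation systems and Section~\ref{sec:classification} classifies them. Section~\ref{sec:revision} recalls what we need from~\cite{BG,GL,Street}, and Section~\ref{sec:ereg} defines regularity and exactness for a factorisation system. In Section~\ref{sec:elementary} we give axioms in the definable case and prove that there are none otherwise. Section~\ref{sec:stable} deals with stable systems, and Section~\ref{sec:examples} with examples.

\section{Definable factorisation systems}\label{sec:finitary}
By a \emph{factorisation system} $(\E,\M)$ we mean an orthogonal one on an ordinary category. We use freely that $\E$ is closed under composition, pushouts, retracts and colimits in the arrow category; that $g \in \E$ whenever $gf, f \in \E$; and hence that the codiagonal $\nabla_f \colon B +_A B \to B$ of any $f \colon A \to B$ in $\E$ is again in $\E$.

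Any set $\G$ of functors \emph{generates} a factorisation system on $\cat{Cat}$, whose right class comprises the maps right orthogonal to $\G$. We call the system \emph{finitary} if $\G$ can be taken to consist of functors between finitely presentable categories, and \emph{finitely generated} if such a $\G$ can also be taken finite. We call it \emph{enriched} if $\E$ is closed under $\mathbf 2 \times (\thg)$, or equivalently $\M$ under $(\thg)^\mathbf 2$, where $\mathbf 2$ is the arrow category. Orthogonality then holds in the $\cat{Cat}$-enriched sense, so that $\E$ is closed under $X \times (\thg)$ for all $X$, and thus under finite products.

Write $\A = [\mathbf 2, \cat{Cat}]$ for the $2$-category whose objects are functors and whose morphisms are commutative squares, and $\A_\omega$ for a skeleton of its finitely presentable objects. These are the functors between finitely presentable categories, and $\A_\omega$ has only countably many cells. We view $\E$ as a full sub-$2$-category of $\A$ and put $\E_\omega = \E \cap \A_\omega$. The next lemma is standard; compare~\cite{Anel}.

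\begin{Lemma}\label{lem:ind}
Let $(\E,\M)$ be finitary. A functor $f$ lies in $\E$ if and only if it is a filtered colimit of objects of $\E_\omega$, if and only if every map $g \to f$ with $g \in \A_\omega$ factors through an object of $\E_\omega$. In particular, $\E$ is locally finitely presentable, with $\E_\omega$ as its finitely presentable objects.
\end{Lemma}
\begin{proof}
Since $\E_\omega$ is closed under finite colimits, $\E_\omega / f$ is filtered. Its colimit $f'$ lies in $\E$, and the comparison $f' \to f$ induces a bijection on maps from each $h \in \E_\omega$. Taking $h = 1_\mathbf 2$ shows that it is invertible on domains, so we may write $f = mf'$. Consider a square from $g \colon G_0 \to G_1$ in $\E_\omega$ to $m$. The map $G_0 \to \cod f'$ factors through the codomain of some $h \colon H_0 \to H_1$ in $\E_\omega/f$. Let $H_1 \to H_1'$ be the pushout of $g$ along $G_0 \to H_1$. Then $H_0 \to H_1'$ is an object of $\E_\omega/f$, and $G_1 \to H_1' \to \cod f'$ fills the square. Fillers are unique, since the same applies to $\nabla_g$. So $m \in \M$, and if $f \in \E$ then $f \cong f'$ is a filtered colimit as claimed.

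Such a colimit clearly has the stated factorisation property. Finally, this property makes $\E_\omega/f$ final in the filtered category $\A_\omega/f$, whose colimit is $f$; whence $f \in \E$.
\end{proof}

A \emph{weak reflection} of $g \in \A_\omega$ is a map $g \to g'$, with $g' \in \E_\omega$, through which every map from $g$ to an object of $\E$ factors. We fix for the whole paper a non-principal ultrafilter $U$ on $\N$, and say \emph{almost all} with reference to it.

\begin{Prop}\label{prop:definable}
For a finitary $(\E,\M)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\E$ is closed under small products;
\item $\E$ is closed under finite products, and contains the ultraproduct $\prod_U p_n$ of every sequence of its members $p_n$ between countable categories;
\item Every $g \in \A_\omega$ has a weak reflection.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) $\Rightarrow$ (b) since $\prod_U p_n$ is the filtered colimit of the products $\prod_{n \in J} p_n$ over $J \in U$. For (b) $\Rightarrow$ (c), enumerate as $u_n \colon g \to h_n$ the maps from $g$ into $\E_\omega$, and let $v_n = (u_0, \dots, u_n) \colon g \to p_n = h_0 \times \dots \times h_n$. By Lemma~\ref{lem:ind}, the induced $g \to \prod_U p_n$ factors through some $u \colon g \to g'$ with $g' \in \E_\omega$. As $g$ and $g'$ are finitely presentable, $v_n$ factors through $u$ for all $n$ in some $J \in U$. As $J$ is infinite, every $u_n$ factors through $u$, which by Lemma~\ref{lem:ind} is therefore a weak reflection. For (c) $\Rightarrow$ (a), any map from $g \in \A_\omega$ to a product of members of $\E$ factors through a weak reflection of $g$; now apply Lemma~\ref{lem:ind}.
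\end{proof}

We call a finitary system \emph{definable} when these conditions hold. By (a), it is then enriched.

\section{The classification}\label{sec:classification}
Call $f \colon A \to B$ \emph{weakly full} if $A(x,y)$ is non-empty whenever $B(fx,fy)$ is. By a \emph{type} $\ell$ we mean one of the three successively weaker conditions \emph{full}, \emph{weakly full} and \emph{arbitrary}. We write $\B_\ell$ for the class of bijective-on-objects functors of type $\ell$.

We next name nine \emph{basic relations} between objects $z$ and $x$ of a category. Besides $z = x$, $z \cong x$ and the relation $\top$ which always holds, we have $z \to x$ and $z \leftarrow x$, meaning that an arrow exists in the indicated direction, and their conjunction $z \rightleftarrows x$. We also have $z \lhd x$, meaning that $z$ is a retract of $x$, its converse $z \rhd x$, and their conjunction $z \bowtie x$. From strongest to weakest, they are
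\[
= \qquad\quad \cong \qquad\quad \bowtie \qquad\quad \begin{matrix}\lhd\\ \rhd\end{matrix} \qquad\quad \rightleftarrows \qquad\quad \begin{matrix}\to\\ \leftarrow\end{matrix} \qquad\quad \top
\]
with two relations in the same column incomparable. Each is reflexive, transitive and preserved by functors. The list is closed under conjunction, so that between any two objects there is a strongest basic relation which holds.

This poset has twelve antichains: $\emptyset$, the nine singletons, $\{\lhd,\rhd\}$ and $\{\to,\leftarrow\}$. Each antichain $\alpha$ gives a closure operator on the sets of objects of any category $B$:
\[
\cl_\alpha(X) = \{\,z \in B \mid \text{for each $\rho \in \alpha$ there is $x \in X$ with $z \mathrel\rho x$}\,\}\rlap{ .}
\]
We call $f \colon A \to B$ \emph{$\alpha$-dense} if every object of $B$ is in the closure of its image, and write $\E_{\ell,\alpha}$ for the class of $\alpha$-dense functors of type $\ell$. The pair $(\ell,\alpha)$ is \emph{admissible} if $\ell$ is ``full'' and some member of $\alpha$ implies $\lhd$; or $\ell$ is ``weakly full'' and some member of $\alpha$ implies $\rightleftarrows$; or $\ell$ is ``arbitrary''. Explicitly:
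\[
\begin{array}{l|l|r}
\ell & \text{admissible } \alpha & \text{number}\\ \hline
\text{full} & \{=\},\ \{\cong\},\ \{\bowtie\},\ \{\lhd,\rhd\},\ \{\lhd\} & 5\\
\text{weakly full} & \text{the above, and } \{\rhd\},\ \{\rightleftarrows\} & 7\\
\text{arbitrary} & \text{the above, and } \{\to,\leftarrow\},\ \{\to\},\ \{\leftarrow\},\ \{\top\},\ \emptyset & 12
\end{array}
\]

\begin{Thm}\label{thm:classification}
There are exactly twenty-eight definable factorisation systems on $\cat{Cat}$, and all are finitely generated. Their left classes are the isomorphisms, the three classes $\B_\ell$, and the twenty-four classes $\E_{\ell,\alpha}$ with $(\ell,\alpha)$ admissible.
\end{Thm}

We first show that these systems exist, and then that there are no others.

\subsection{Existence}
For a set $S$, let $\Sigma S$ be the category with objects $0$ and $1$ whose non-identity arrows are the elements of $S$, viewed as arrows $0 \to 1$. According as $\ell$ is full, weakly full or arbitrary, let $\sigma_\ell$ be $\Sigma(2 \to 1)$, $\Sigma(1 \to 2)$ or $\Sigma(0 \to 1)$. Let $\mathbf I$ be the free category on an isomorphism. A \emph{surjective equivalence} is a fully faithful functor which is surjective on objects.

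\begin{Lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item The system generated by $\sigma_\ell$ has left class $\B_\ell$.
\item A left class containing a fully faithful functor which is not injective on objects contains $\mathbf I \to 1$. Any functor right orthogonal to $\mathbf I \to 1$ is right orthogonal to all surjective equivalences.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), we have $\Sigma v \mathbin\bot m$ just when $v$ is orthogonal to each function $m_{x,y}$ on hom-sets. The functions $2 \to 1$, $1 \to 2$ and $0 \to 1$ generate systems on $\cat{Set}$ whose left classes are, respectively, the surjections; the functions whose domain is non-empty if their codomain is; and all functions. These classes are closed under finite products. So we may factorise functors, and fill squares, one hom-set at a time, which gives the claim.

For (b), let $f \colon A \to B$ be fully faithful with $fa = fa'$ and $a \neq a'$. The isomorphism $a \cong a'$ over the identity gives a functor $\mathbf I \to A$, with a retraction sending $a$ to one object and everything else to the other. So $\mathbf I \to 1$ is a retract of $f$. Now a surjective equivalence $p$ has a section $s$ and an isomorphism $\eta \colon 1 \cong sp$ with $p\eta = 1$. If $m$ is right orthogonal to $\mathbf I \to 1$ and $mu = vp$, then $u\eta$ is an identity, since $mu\eta$ is. Thus $us$ fills the square, and does so uniquely since $p$ is epimorphic.
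\end{proof}

A \emph{probe} is a finitely presentable category $K$ with a chosen object $b$ and set of objects $S$. An object $z \in B$ is \emph{$K$-close} to a set of objects $X$ if some functor $K \to B$ sends $b$ to $z$ and $S$ into $X$. A functor is \emph{$K$-dense} if every object of its codomain is $K$-close to its image.

\begin{Lemma}\label{lem:dense}
Let $(\E,\M)$ be a factorisation system on $\cat{Cat}$ such that every member of $\E$ has type $\ell$.
\begin{enumerate}[(a)]
\item If $\ell$ is full, respectively weakly full, then every member of $\E$ is $\{\lhd\}$-dense, respectively $\{\rightleftarrows\}$-dense.
\item Let $(K,b,S)$ be a probe. If $\E$ contains $\sigma_\ell$, the functor $\mathbf I \to 1$, and a functor $k \colon K_0 \to K$ whose image on objects is $S$, then $\E$ contains every $K$-dense functor of type $\ell$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), let $e \colon A \to P$ be in $\E$ and let $p \in P$ lie outside its image. The codiagonal $\nabla_e$ has type $\ell$ and identifies the two copies $p_1, p_2$ of $p$ in $P +_A P$. So there is an arrow $\gamma \colon p_1 \to p_2$, which in the full case may be chosen with $\nabla_e\gamma = 1_p$. Now $\gamma$ is a composite of arrows from the two copies of $P$, and so factors through an object common to both, that is, through some $ea$. Applying $\nabla_e$ gives the result.

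For (b), Lemma~\ref{lem:basic} shows that $\E$ contains every surjective-on-objects functor of type $\ell$, since such a functor is a member of $\B_\ell$ followed by a surjective equivalence. So it suffices to treat a $K$-dense full inclusion $j \colon A \to B$. Factorise it as $e \colon A \to P$ in $\E$ followed by $m \in \M$. We show that $m$ is surjective on objects and of type $\ell$; then $m \in \E$, and so $j \in \E$.

Given $z \in B$, choose $t \colon K \to B$ sending $b$ to $z$ and $S$ into $A$. Then $tk$ factors through $j$ and so through $m$. As $k \mathbin\bot m$, also $t$ factors through $m$, and $z$ is in the image of $m$. Next suppose that $\ell$ is full or weakly full, and let $\beta \colon mp \to mp'$. By (a) we have maps $s \colon p \to ea$ and $r \colon ea \to p$, and likewise $s'$ and $r'$ for $p'$, with $rs = 1$ and $r's' = 1$ in the full case. As $j$ is full, $ms' \circ \beta \circ mr = j\gamma$ for some $\gamma$. Then $r' \circ e\gamma \circ s$ is an arrow $p \to p'$, and in the full case it lies over $\beta$.
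\end{proof}

\begin{Prop}\label{prop:existence}
The twenty-eight classes of Theorem~\ref{thm:classification} are distinct, and each is the left class of a finitely generated definable system.
\end{Prop}
\begin{proof}
Each class is visibly closed under products. The isomorphisms are generated by the empty set, and $\B_\ell$ by $\sigma_\ell$. So let $(\ell,\alpha)$ be admissible. We define a probe $K_\alpha$ for which $K_\alpha$-density is $\alpha$-density. If $\alpha = \{=\}$, it is the terminal category with $S = \{b\}$. Otherwise it has objects $b$ and $a_\rho$ for $\rho \in \alpha$, with $S = \{a_\rho\}$, and is freely generated by arrows and equations witnessing each $b \mathrel\rho a_\rho$.

Let $j_\alpha$ be the inclusion of the full subcategory on $S$. Its domain is finitely presentable. Indeed, each generator of $K_\alpha$ runs between $b$ and some $a_\rho$, and each equation has the form $pq = 1$. So the domain is presented by the paths $[pq]$ of length two through $b$, subject to $[pq] = 1$ whenever $pq = 1_{a_\rho}$ is an equation, and to $[pr][sq] = [pq]$ whenever $rs = 1_b$ is one. Let $(\E,\M)$ be generated by $\sigma_\ell$, $\mathbf I \to 1$ and $j_\alpha$. By Lemma~\ref{lem:dense}(b), we will have $\E = \E_{\ell,\alpha}$ once we show that each $f \colon A \to B$ in $\E$ is $\alpha$-dense and of type $\ell$.

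The generators are $\alpha$-dense, so the inclusion of any $\cl_\alpha$-closed full subcategory is in $\M$. If $f$ factors through such an inclusion, the inclusion is invertible; thus $f$ is $\alpha$-dense. If $\ell$ is weakly full, the generators induce isomorphisms of poset reflections, so $\M$ contains $P \to 1$ for each poset $P$. The poset reflection of $A$ therefore extends along $f$, and $f$ is weakly full.

Finally, let $\ell$ be full. Let $P$ have as objects the pairs $(z,R)$ with $z \in B$ and $R$ a subpresheaf of $B(f\thg, z)$, and as arrows $(z,R) \to (z',R')$ those $\beta \colon z \to z'$ with $\beta R \subseteq R'$. Then $f = me$, where $m \colon P \to B$ is the projection and $e$ sends $a$ to $fa$ together with the image of $A(\thg,a)$. The functor $e$ is full. The functor $m$ is faithful, and its only isomorphisms over identities are identities; so it is right orthogonal to $\sigma_\ell$ and to $\mathbf I \to 1$. It is also right orthogonal to $j_\alpha$. For by admissibility we have $s \colon b \to a$ and $r \colon a \to b$ in $K_\alpha$ with $a \in S$ and $rs = 1$. Given $v \colon K_\alpha \to B$ and a lifting $x \mapsto (vx,R_x)$ of $vj_\alpha$, there is exactly one $R_b$ making $vr$ and $vs$ arrows of $P$, namely $(vr)R_a$; and $K_\alpha$ is generated by $r$, $s$ and the domain of $j_\alpha$. Thus $m \in \M$, and there is $d$ with $df = e$ and $md = 1$. For any $\beta \colon fx \to fy$ we now have $d\beta = e\gamma$ for some $\gamma$, whence $\beta = f\gamma$. So $f$ is full.

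It remains to tell the classes apart. The three functors $\sigma_\ell$ detect the type and single out the isomorphisms, and $\mathbf I \to 1$ separates $\B_\ell$ from each $\E_{\ell,\alpha}$. Each basic relation is the strongest one between some pair of objects; for $\bowtie$, take the posets $X$ and $X + 1$, where $X$ is a countably infinite coproduct of copies of $\mathbf 2$. So $\rho$ is the strongest relation between $b$ and $a_\rho$ in $K_\alpha$. Hence $j_\alpha$ is $\alpha'$-dense just when each member of $\alpha'$ is implied by a member of $\alpha$, and $\E_{\ell,\alpha} = \E_{\ell,\alpha'}$ forces $\alpha = \alpha'$.
\end{proof}

\subsection{Fullness}
We now begin on the converse. The next result shows that a left class closed under products which contains one failure of fullness or faithfulness contains the generic such failure.

\begin{Prop}\label{prop:chain}
Let $\E$ be a left class on $\cat{Cat}$ closed under countable products, and let $f \colon A \to B$ be in $\E$. If a function $v \colon S \to T$ between finite sets is a retract of some $f_{x,y} \colon A(x,y) \to B(fx,fy)$, then $\Sigma v \in \E$.
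\end{Prop}
\begin{proof}
Let $A^+$ be obtained from the coproduct $\N \times A$ by freely adjoining arrows $t_k \colon (k,y) \to (k+1,x)$, and define $B^+$ likewise using $fx$ and $fy$. The induced $f^+ \colon A^+ \to B^+$ is a pushout of $\N \times f$, and so its power $(f^+)^\N$ lies in $\E$. We exhibit $\Sigma v$ as a retract of this power. Write $i \colon S \to A(x,y)$ and $c \colon A(x,y) \to S$ for the given section and retraction on domains.

Call $k$ the \emph{height} of $(k,a)$. No arrow of $A^+$ lowers height, and an arrow from height $h$ to height $l > h$ is uniquely of the form $\gamma_l t_{l-1} \gamma_{l-1} \cdots t_h \gamma_h$ with each $\gamma_k$ in $A$. For $h < k < l$ we have $\gamma_k \in A(x,y)$; we call this the \emph{$k$th term} of the arrow. It is unchanged by composition with further arrows on either side.

Call an object $(X_n)$ of $(A^+)^\N$ \emph{low} if almost all $X_n$ have the same height $h$, and \emph{high} otherwise. In the latter case, for each $k$, almost all $X_n$ have height greater than $k$; so there are no arrows from high objects to low ones. Let $w = (w_n)$ be an arrow from a low object, of height $h$, to a high one. For each $k > h$, almost all $w_n$ have a $k$th term $w_{n,k}$, and since $S$ is finite we may put
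\[
\bar c(w) = \lim_{k \to U} \, \lim_{n \to U} c(w_{n,k}) \in S\rlap{ .}
\]
Composing $w$ with an arrow between low objects, or with one between high objects, leaves the inner limit unchanged for every $k > h$. So we have a functor $(A^+)^\N \to \Sigma S$ which sends low objects to $0$, high objects to $1$, and $w$ to $\bar c(w)$. It has a section, given by
\[
0 \mapsto \big((0,x)\big)_n\ , \qquad 1 \mapsto \big((n,x)\big)_n\ , \qquad s \mapsto \big(t_{n-1}\, i(s) \cdots t_1\, i(s)\, t_0\, i(s)\big)_n\rlap{ .}
\]
The same constructions make $\Sigma T$ a retract of $(B^+)^\N$. They commute with $\Sigma v$ and $(f^+)^\N$, because the given sections and retractions commute with $v$ and $f_{x,y}$.
\end{proof}

\begin{Cor}\label{cor:type}
Let $\E$ be a left class on $\cat{Cat}$ closed under countable products, other than the isomorphisms. There is a type $\ell$ such that $\sigma_\ell \in \E$ and every member of $\E$ has type $\ell$. Moreover, either $\E = \B_\ell$ or $\E$ contains $\mathbf I \to 1$.
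\end{Cor}
\begin{proof}
If all members of $\E$ are injective on objects then all are bijective on objects, as we see by considering codiagonals. So if all were fully faithful, one would fail to be injective on objects, and $\E$ would contain $\mathbf I \to 1$ by Lemma~\ref{lem:basic}. But the pushout of this along the functor picking out a generator of the group $\mathbb Z$ is $\mathbb Z \to 1$, which is not faithful. Thus some member of $\E$ is not fully faithful.

Let $\ell$ be the strongest type shared by all members of $\E$. According as $\ell$ is full, weakly full or arbitrary, there is $f \in \E$ with some $f_{x,y}$ non-injective; or non-surjective with non-empty domain; or with empty domain and non-empty codomain. This function has $2 \to 1$, $1 \to 2$ or $0 \to 1$ respectively as a retract. So $\sigma_\ell \in \E$ by Proposition~\ref{prop:chain}, and $\B_\ell \subseteq \E$.

If $\E \neq \B_\ell$, some $f \in \E$ is not injective on objects. Write $f = mq$ with $q \in \B_\ell$ and $m$ fully faithful. Then $m \in \E$, and Lemma~\ref{lem:basic}(b) applies.
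\end{proof}

\subsection{Density}\label{subsec:density}
Let $(K,b,S)$ be a probe with $b \notin S$ and $S \neq \emptyset$. For $n \geqslant 1$, form a category $K^{(n)}$ by taking a copy $K_w$ of $K$ for each word $w$ over $S$ of length $|w| < n$, and identifying the object $s_w$ of $K_w$ with the object $b_{ws}$ of $K_{ws}$. This is a tree of copies of $K$. Its \emph{root} is $b_\emptyset$, and its \emph{leaves} are the $s_w$ with $s \in S$ and $|w| = n-1$. We call the probe \emph{transitive} if, for every $n$, the root of $K^{(n)}$ is $K$-close to the set of leaves.

The presentation of $K$ may be arbitrarily complicated. The point of the following proof is that, when $K$ is mapped into a tall enough tree, there is a level of the tree at which only equations of the form $pq = 1$ are used.

\begin{Prop}\label{prop:tracks}
Let $(K,b,S)$ be a transitive probe. For $s \in S$ let $\rho_s$ be the strongest basic relation with $b \mathrel{\rho_s} s$, and let $\alpha$ be the antichain of those $\rho_s$ which are not strictly implied by another. Then an object $z$ of a category $B$ is $K$-close to a set $X$ if and only if $z \in \cl_\alpha(X)$.
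\end{Prop}
\begin{proof}
The ``only if'' direction holds because functors preserve the basic relations. Conversely, let $z \in \cl_\alpha(X)$, and choose for each $s \in S$ some $x_s \in X$ with $z \mathrel{\rho_s} x_s$. We must construct a functor $K \to B$ sending $b$ to $z$ and $S$ into $X$.

Choose a finite set $\Gamma$ of arrows of $K$, including the identities, such that $K$ is presented by $\Gamma$ subject to the equations naming the identities and the equations $g \circ h = gh$ for $g, h, gh \in \Gamma$. (Take the generators of a finite presentation and all subwords of its equations.) Let $K$ have $N$ objects, fix $n > 2N + |\Gamma|^2$, and let $\varphi \colon K \to K^{(n)}$ send $b$ to the root and $S$ into the leaves.

We first regroup the copies of $K$. For each object $o \in K$ choose a word $w(o)$ with $\varphi(o) \in K_{w(o)}$, and extend it to a word of length $n$. Let $W$ be the set of all prefixes of these $N$ extended words. For $w \in W$ with $|w| < n$, let $L_w$ be the category obtained by gluing together those $K_{w'}$ for which $w$ is the longest prefix of $w'$ in $W$. Then $K_w$ is a retract of $L_w$, by collapsing each attached subtree to its point of attachment; and $K^{(n)}$ is obtained by gluing the \emph{factors} $L_w$ along the objects $s_w = b_{ws}$ with $ws \in W$.

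Call a non-identity arrow of $L_w$ a \emph{letter}, and call $|w|$ the \emph{level} of the letter and of the factor. Each arrow of $K^{(n)}$ is uniquely the composite of a \emph{reduced} string of letters, meaning one in which adjacent letters lie in different factors. This is so because the rewriting which composes adjacent letters from one factor, deleting the result if it is an identity, is terminating and confluent. To compose two reduced strings, we concatenate them, \emph{cancel} at the junction pairs of letters from one factor with identity composite for as long as possible, and then \emph{merge} at most one further pair into a single letter.

Call a level $i < n$ \emph{bad} if one of the following holds:
\begin{enumerate}[(i)]
\item $i = |w(o)|$ for some object $o$;
\item Some $w \in W$ of length $i$ has two distinct extensions $ws, ws' \in W$;
\item For some composable $g,h \in \Gamma$, a merge at level $i$ occurs in composing the reduced strings for $\varphi(g)$ and $\varphi(h)$.
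\end{enumerate}
There are at most $N$ levels of the first kind, and at most $|\Gamma|^2$ of the third. There are fewer than $N$ of the second, since the number of words of length $i$ in $W$ is non-decreasing in $i$, bounded by $N$, and increases at each such level. So we may fix a level $i$ which is not bad. Taking $o = b$ and $o \in S$ in (i) shows that $0 < i < n-1$.

For each $w \in W$ of length $i$ there is exactly one $s = s(w)$ with $ws \in W$; call $b_w$ and $s_w$ the \emph{gates} of $L_w$. They are the only objects which $L_w$ shares with other factors. Since $i$ is not of the first kind, any $\varphi(o)$ lying in $L_w$ is a gate. It follows that each letter of level $i$ in the reduced string for any $\varphi(g)$ begins and ends at a gate.

We now define a partial assignment $\theta$ from $K^{(n)}$ to $B$. It sends the objects and letters of each factor of level below $i$ to $z$ and $1_z$. It sends those of a factor $L_{w'}$ of level above $i$ to $x_{s(w)}$ and its identity, where $w$ is the prefix of $w'$ of length $i$. In particular, for $|w| = i$ and $s = s(w)$, the gates $b_w$ and $s_w$ go to $z$ and $x_s$. It remains to define $\theta$ on letters between the gates of $L_w$. Any basic relation between $b_w$ and $s_w$ in $L_w$ holds already in the retract $K_w$, and so holds between $z$ and $x_s$. We may therefore proceed as follows.
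\begin{itemize}
\item Each endomorphism of a gate goes to an identity.
\item If the gates are isomorphic, we choose $\tau \colon z \cong x_s$ and send the other letters to $\tau$ or $\tau^{-1}$.
\item If they are not, then no letter between distinct gates is both split monic and split epic. If $b_w \lhd s_w$, we choose $\iota \colon z \to x_s$ with a retraction $\pi$, and send each split monic $b_w \to s_w$ to $\iota$ and each split epic $s_w \to b_w$ to $\pi$. We proceed symmetrically if $b_w \rhd s_w$. Each remaining letter goes to any arrow with the correct domain and codomain.
\end{itemize}
In every case, $pq = 1$ implies $\theta(p)\theta(q) = 1$.

For $g \in \Gamma$, let $\psi(g) \colon \theta\varphi(\dom g) \to \theta\varphi(\cod g)$ be the composite of the images under $\theta$ of the letters in the reduced string for $\varphi(g)$. This sends identities to identities. Now $\theta$ respects all cancellations, and all merges at levels other than $i$. Since $i$ is not of the third kind, we have $\psi(gh) = \psi(g)\psi(h)$ whenever $g,h,gh \in \Gamma$. So $\psi$ defines a functor $K \to B$, and it sends $b$ to $z$ and $S$ into $\{x_s \mid s \in S\} \subseteq X$, as required.
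\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Given Proposition~\ref{prop:existence}, we need only show that the left class $\E$ of a definable system is on the list. By Corollary~\ref{cor:type}, we may suppose that its members all have type $\ell$ and that it contains $\sigma_\ell$ and $\mathbf I \to 1$.

Take a weak reflection of the functor $0 \to 1$. This is a functor $k \colon K_0 \to K$ in $\E_\omega$ together with an object $b \in K$; let $S$ be the image of $k$ on objects. The defining property of a weak reflection shows that every member of $\E$ is $K$-dense. So by Lemma~\ref{lem:dense}(b), $\E$ is exactly the class of $K$-dense functors of type $\ell$. If $b \in S$ this is $\E_{\ell,\{=\}}$, and if $S = \emptyset$ it is $\E_{\ell,\emptyset}$.

Otherwise, we claim that the probe is transitive. For $i < n$, let $T_i \subseteq K^{(n)}$ be the full subcategory on the objects of the $K_w$ with $|w| \geqslant i$, and let $T_n$ be that on the leaves. As $k$ is itself $K$-dense, each object of $K_w$ is $K$-close to $\{s_w \mid s \in S\}$. So each full inclusion $T_{i+1} \to T_i$ is $K$-dense, and thus in $\E$. Their composite $T_n \to T_0$ is then in $\E$, and so $K$-dense, which proves the claim. By Proposition~\ref{prop:tracks}, $\E = \E_{\ell,\alpha}$ for the $\alpha$ defined there. In all three cases, admissibility follows on applying Lemma~\ref{lem:dense}(a) to $k$ and the object $b$.
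\end{proof}

\section{Revision of lex colimits and covers}\label{sec:revision}
We write \emph{lex} for ``preserving finite weighted limits'', and \emph{embedding} for a fully faithful lex $2$-functor. A \emph{$2$-topos} is a full sub-$2$-category of a presheaf $2$-category which has a lex reflector. The letter $\C$ always denotes a small, finitely complete $2$-category.

Let $\varphi \colon \I^\op \to \cat{Cat}$ be a weight, with $\I$ small and finitely complete. A \emph{$\varphi$-lex-colimit} is a colimit $\varphi \star D$ with $D$ lex. Let $\Phi(\C)$ be the closure of the representables in $[\C^\op,\cat{Cat}]$ under finite limits and $\varphi$-lex-colimits. One calls $\C$ \emph{$\varphi$-exact} when it satisfies the conditions of the following theorem.

\begin{Thm}\label{thm:embedding}
The Yoneda embedding $\C \to \Phi(\C)$ has a lex left adjoint if and only if $\C$ has an embedding into a $2$-topos whose replete image is closed under $\varphi$-lex-colimits.
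\end{Thm}
\begin{proof}
See~\cite[Proposition~3.4 and Theorem~4.1]{GL}.
\end{proof}

A map in a $2$-category is \emph{full monic} if it is representably injective on objects and fully faithful. For $f \colon A \to B$ we write $f \cm f$ for the comma object, and $\mathrm{Eq}(f)$ for the object of parallel pairs of arrows in $A$ which $f$ identifies. There are canonical maps
\[
\delta_f \colon A \to A \times_B A\ , \qquad \gamma_f \colon A^\mathbf 2 \to f \cm f\ , \qquad \epsilon_f \colon A^\mathbf 2 \to \mathrm{Eq}(f)\ ,
\]
invertible just when $f$ is monic, fully faithful or faithful respectively. The \emph{$\so$-kernel} of $f$ consists of the internal category $f \cm f \rightrightarrows A$ together with the full monic $A \times_B A \to f \cm f$. This is the kernel for the system $\F_\so$ of~\cite[Section~5.2]{BG}, and we write $\so$-quotient, $\so$-congruence and $\so$-exact for the corresponding notions. Thus $\so$-exactness is $\varphi$-exactness for a weight whose lex colimits are the $\so$-quotients of $\so$-congruences, and every $\so$-kernel is an $\so$-congruence. We call a map a \emph{cover} if each of its pullbacks is the $\so$-quotient of its own $\so$-kernel.

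By \emph{first-order} we refer to the finitary language of $2$-categories, with sorts for objects, $1$-cells and $2$-cells. The universal property of any given finite limit or colimit is first-order, and hence so are finite completeness and the property of being a cover.

\begin{Prop}\label{prop:covers}
\begin{enumerate}[(a)]
\item In a $2$-topos, covers and full monics form a stable factorisation system, computed by $\so$-quotients of $\so$-kernels; and if $gf$ is a cover then so is $g$. Covers of presheaves are the maps which are pointwise surjective on objects, and lex reflectors preserve them.
\item Embeddings reflect covers. Every $\C$ has an embedding into a $2$-topos which preserves covers.
\item The property of being $\so$-exact is first-order, and holds in every $2$-topos.
\end{enumerate}
\end{Prop}
\begin{proof}
For (a), see Propositions~2, 23 and 24 and Corollary~25 of~\cite{BG}. In (b), the first claim holds since fully faithful $2$-functors reflect colimits, and the second is~\cite[Propositions~34 and~35]{BG}, which rest on~\cite[Theorem~3.8]{Street}. For (c), see Propositions~11 and~27 and Theorems~36 and~38 of~\cite{BG}.
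\end{proof}

\section{$\E$-regularity and $\E$-exactness}\label{sec:ereg}
Throughout this section and the next, $(\E,\M)$ is a finitely generated enriched factorisation system on $\cat{Cat}$. For $g \colon G_0 \to G_1$ in $\A_\omega$ and $f \colon A \to B$ in a finitely complete $2$-category, we have the finite weighted limit
\[
\{g,f\} = A^{G_0} \times_{B^{G_0}} B^{G_1}\ ,
\]
which in $\cat{Cat}$ is $\A(g,f)$. The assignment $f \mapsto \{\thg,f\}$ exhibits $\I = \A_\omega^\op$ as the free finitely complete $2$-category on an arrow~\cite{Kelly}. We call $f$ an \emph{$\M$-map} if it is representably in $\M$. This says that $A^{G_1} \to \{g,f\}$ is invertible for each of the finitely many generators $g$; so it is first-order, preserved by lex $2$-functors, and reflected by embeddings.

The full sub-$2$-category $\K = \E_\omega^\op$ of $\I$ is closed under finite limits. By a \emph{congruence} we mean a lex $2$-functor with domain $\K$, and by the \emph{kernel} $\ker f$, the restriction of $\{\thg,f\}$ to $\K$. We have weights $\dom, \cod \colon \E_\omega \to \cat{Cat}$, and the \emph{quotient} of a congruence $X$ is the induced map $QX \colon \dom \star X \to \cod \star X$. We also have the weight $\im \colon \A_\omega \to \cat{Cat}$ sending a functor to the middle object of its $(\E,\M)$-factorisation.

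We call $\C$ \emph{$\E$-regular} if it is $\im$-exact, and \emph{$\E$-exact} if it is $\cod$-exact. Before comparing these definitions with those of~\cite{BG}, we record how the colimits behave in a $2$-topos.

\begin{Prop}\label{prop:topos}
Let $\T$ be a $2$-topos, with reflector $L$.
\begin{enumerate}[(a)]
\item Each $f$ in $\T$ factors through $\im \star \{\thg,f\}$ as $f = m_f e_f$, where $m_f$ is an $\M$-map and $e_f \cong Q(\ker f)$.
\item For each congruence $X$ in $\T$ we have $X \cong \ker(QX)$.
\item The map $m_f$ is invertible if and only if $f \cong Le$ for some map of presheaves $e$ which is pointwise in $\E$. Every $QX$, and so every $e_f$, is of this form.
\end{enumerate}
\end{Prop}
\begin{proof}
First let $\T = \cat{Cat}$. The middle object of the factorisation of $f$ is $\im \star \{\thg,f\}$, since the two agree on $\A_\omega$ and both preserve filtered colimits in $f$. By Lemma~\ref{lem:ind} and Gabriel--Ulmer duality~\cite{Kelly}, $\ker$ is an equivalence from $\E$ to the $2$-category of congruences, with inverse $Q$. Moreover $\ker e_f \cong \ker f$ by orthogonality. This gives all three claims in $\cat{Cat}$, by canonical isomorphisms, and so pointwise in presheaves. In general, regard $f$ or $X$ as a diagram of presheaves and apply $L$, which preserves all the finite limits and colimits involved.
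\end{proof}

We call the maps in (c) \emph{quotient maps}. By (a) and Theorem~\ref{thm:embedding}, an $\E$-exact $2$-category is $\E$-regular.

\begin{Prop}\label{prop:comparison}
Let $\F$ be a kernel--quotient system in the sense of~\cite{BG} whose factorisations converge immediately in $\cat{Cat}$. The resulting system $(\E,\M)$ on $\cat{Cat}$ is finitely generated and enriched, and $\F$-regularity coincides with $\E$-regularity. If $\F$-congruences are effective in $\cat{Cat}$, then $\F$-exactness coincides with $\E$-exactness.
\end{Prop}
\begin{proof}
The value of the $\F$-kernel of $f$ at an object $x$ is $\{g_x,f\}$, where $g_x \in \A_\omega$ is the functor $\F(x,1) \to \F(x,0)$. So the $\F$-monics are the maps $\cat{Cat}$-orthogonal to the finitely many $g_x$, and $(\E,\M)$ is enriched and generated by the $g_x$ and $\mathbf 2 \times g_x$.

By~\cite[Proposition~14]{BG}, $\F$-regularity is $\chi$-exactness for a weight $\chi$ on $\I$ such that $\chi \star \{\thg,f\}$ is the $\F$-quotient object of the $\F$-kernel of $f$. For $g \in \A_\omega$ the diagram $\{\thg,g\}$ is representable, whence $\chi(g) \cong \chi \star \{\thg,g\} \cong \im g$, naturally in $g$.

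Similarly, $\F$-exactness is $\chi'$-exactness for a weight $\chi'$ on a $2$-category $\mathbb C[\F]$. Lex $2$-functors $\mathbb C[\F] \to \cat{Cat}$ correspond to $\F$-congruences, and $\chi'$ computes their $\F$-quotient objects. If $\F$-congruences are effective, then taking $\F$-kernels is an equivalence from $\E$ to the $2$-category of $\F$-congruences, by~\cite[Proposition~4]{BG}. Gabriel--Ulmer duality now gives $\mathbb C[\F] \simeq \K$, in such a way that the representable at $h \in \E_\omega$ corresponds to the $\F$-kernel of $h$. Hence $\chi'(h) \cong \cod h$, naturally in $h$.
\end{proof}

\section{Elementary descriptions of regularity and exactness}\label{sec:elementary}
We can now state our second main result.

\begin{Thm}\label{thm:main}
For a finitely generated enriched factorisation system $(\E,\M)$ on $\cat{Cat}$, the following statements about small $2$-categories are equivalent to each other, and to $(\E,\M)$ being one of the twenty-eight systems of Theorem~\ref{thm:classification}:
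\begin{enumerate}[(a)]
\item $\E$-regularity is axiomatised by a single first-order sentence;
\item $\E$-exactness is axiomatised by a single first-order sentence;
\item Every $\so$-exact $2$-category is $\E$-exact;
\item $\E$-regularity is axiomatised by a set of first-order sentences;
\item $\E$-exactness is axiomatised by a set of first-order sentences;
\item Every $\so$-exact $2$-category is $\E$-regular.
\end{enumerate}
\end{Thm}

The proof occupies this section. Until Section~\ref{subsec:ultra}, we suppose that $(\E,\M)$ is one of the twenty-eight.

\subsection{The axioms}
To each map $f \colon A \to B$ of a finitely complete $2$-category we attach finitely many \emph{test maps}, according to the conditions which define $\E$:
\[
\begin{array}{l|l}
\text{condition} & \text{test maps}\\ \hline
\text{full} & \gamma_f\\
\text{weakly full} & \text{the projection } A^\mathbf 2 \times_{A \times A} (f \cm f) \to f \cm f\\
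\text{bijective on objects} & f \text{ and } \delta_f\\
\text{$\alpha$-dense} & \text{the projections } W_\rho(f) \to B \text{ for } \rho \in \alpha\\
\text{invertible} & f,\ \delta_f,\ \gamma_f \text{ and } \epsilon_f
\end{array}
\]
Here $W_\rho(f)$ is the finite limit $\{j_{\{\rho\}},f\}$, in the notation of Proposition~\ref{prop:existence}. In $\cat{Cat}$, an object of it comprises $z \in B$, $a \in A$ and a witness that $z \mathrel\rho fa$, and the projection sends this to $z$. We call $f$ an \emph{$\E$-cover} if its test maps are covers. This is a first-order property, and the $\E$-covers in $\cat{Cat}$ are exactly the members of $\E$.

\begin{Prop}\label{prop:ecovers}
In a $2$-topos, the quotient maps are the $\E$-covers.
\end{Prop}
\begin{proof}
A quotient map is an $\E$-cover by Propositions~\ref{prop:topos}(c) and~\ref{prop:covers}(a). Conversely, let $f$ be an $\E$-cover; we must show that $m = m_f$ is invertible. Let $\D$ be a small full sub-$2$-category, closed under finite limits, which contains $e_f$ and $m$. Make its underlying category $\D_0$ into a site, with those covers of the $2$-topos which lie in $\D$ as singleton covering families. By Deligne's theorem~\cite[IX.11]{MM}, the topos of $\cat{Set}$-valued sheaves on this finitary site has enough points.

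A point is a filtered colimit $\colim \D_0(X_i,\thg)$ of representables which sends covers to surjections. It gives a lex $2$-functor $P = \colim \D(X_i,\thg) \colon \D \to \cat{Cat}$ which sends covers to functors surjective on objects. As $f$ and $e_f$ are $\E$-covers, $Pf$ and $Pe_f$ lie in $\E$. So $Pm$ lies in both $\E$ and $\M$, and is invertible.

Any full monic $n$ in $\D$ which is inverted by every $P$ is invertible. For as there are enough points, $n$ induces an epimorphism of sheaves; so some cover factors through $n$, and $n$ is itself a cover. We apply this four times. First, $\epsilon_m$ is full monic and inverted by every $P$, so $m$ is faithful. It follows that $\gamma_m$ and $\delta_m$ are full monic, and so these too are invertible. Thus $m$ is itself full monic, and hence invertible.
\end{proof}

\begin{Thm}\label{thm:axioms}
\begin{enumerate}[(a)]
\item $\C$ is $\E$-regular if and only if each of its maps factors as an $\E$-cover followed by an $\M$-map.
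\item $\C$ is $\E$-exact if and only if each congruence in $\C$ is the kernel of an $\E$-cover.
\item In any $\C$, two $\E$-covers with isomorphic kernels are isomorphic.
\end{enumerate}
\end{Thm}
\begin{proof}
For the ``only if'' directions, embed $\C$ in a $2$-topos as in Theorem~\ref{thm:embedding}. The factorisation $f = m_fe_f$, respectively the quotient $QX$, then lies in $\C$. It has the required properties by Propositions~\ref{prop:topos} and~\ref{prop:ecovers}, since embeddings reflect covers and $\M$-maps.

For the rest, take an embedding $Y \colon \C \to \T$ into a $2$-topos which preserves covers. If $e$ is an $\E$-cover in $\C$ then $Ye$ is a quotient map, and so $Ye \cong Q(Y \circ \ker e)$. This proves (c). If each congruence is the kernel of an $\E$-cover, it also shows that the image of $Y$ is closed under quotients of congruences, which proves (b). Finally, if $f = me$ with $e$ an $\E$-cover and $m$ an $\M$-map, then $\ker f \cong \ker e$ by orthogonality, and so $e_{Yf} \cong Ye$. Thus under the hypothesis of (a), the image of $Y$ is closed under $\im$-lex-colimits.
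\end{proof}

\subsection{The relationship with $\so$-exactness}

\begin{Thm}\label{thm:so}
If $\C$ is $\so$-exact, then it is $\E$-exact.
\end{Thm}
\begin{proof}
Regard $\C$ as a full replete sub-$2$-category of a $2$-topos $\T$, closed under finite limits and $\so$-quotients of $\so$-congruences. Let $X$ be a congruence in $\C$, with quotient $e$ in $\T$, and consider the lex $2$-functor $H = \{\thg,e\} \colon \I \to \T$. Call $V \in \I$ \emph{good} if $HV \in \C$. The good objects are closed under finite limits, and include those of $\K$ since $\ker e \cong X$. We will show that all objects are good. In particular $0 \to 1$ will be good, which says that the codomain of $e$ lies in $\C$.

Each $V \in \I$ receives a map $q \colon V' \to V$ with $V'$ good and $Hq$ a cover. Indeed, let $q$ correspond to a weak reflection in $\A_\omega$. Then $\{q,e'\}$ is surjective on objects for every $e' \in \E$, and so $Hq$ is a cover by Proposition~\ref{prop:topos}(c). With $q$ so chosen, we make four observations.
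\begin{enumerate}[(i)]
\item \emph{If $n \colon V \to Z$ is full monic and $Z$ is good, then $V$ is good.} For $HV$ is the (cover, full monic) image of the map $H(nq)$ of $\C$.
\item \emph{If $q \cm q$ is good, then $V$ is good.} For $V' \times_V V' \to q \cm q$ is full monic, so that by (i) the whole $\so$-kernel of $Hq$ lies in $\C$; and $HV$ is its $\so$-quotient.
\item \emph{If $n \colon V \to Z$ is faithful and $Z$ is good, then $V$ is good.} For $q \cm q \to nq \cm nq$ is full monic with good codomain; now apply (i) and (ii).
\item \emph{Every $V$ is good.} For $q \cm q \to V' \times V'$ is faithful with good codomain; now apply (iii) and (ii). \qedhere
\end{enumerate}
\end{proof}

\subsection{Finite axiomatisation of exactness}
The condition in Theorem~\ref{thm:axioms}(a) is a single first-order sentence. That in (b) is not, since a congruence is an infinite diagram. We now show that a finite part of it is enough.

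\begin{Lemma}\label{lem:generators}
$\K$ is the closure under finite limits of three of its objects.
\end{Lemma}
\begin{proof}
Let $g$ be the functor $0 \to \mathbf 2$, so that maps $g \to f$ are arrows of $\cod f$. Let $h_0 = 1_\mathbf 2$, and take weak reflections $g \to h_1$ and $h_1 +_g h_1 \to h_2$. In a locally finitely presentable category, the finite-colimit closure of a strong generator of finitely presentable objects contains all finitely presentable objects~\cite{Kelly}. So it suffices to show that a map $t \colon f \to f'$ in $\E$ which induces bijections on maps from $h_0$, $h_1$ and $h_2$ is invertible.

Using $h_0$, it is invertible on domains. Any $g \to f'$ extends to $h_1$ and so lifts to $f$. Finally, let $\beta_1,\beta_2 \colon g \to f$ have $t\beta_1 = t\beta_2$, and extend them to $x_1,x_2 \colon h_1 \to f$. The map $(tx_1,tx_2) \colon h_1 +_g h_1 \to f'$ extends to $h_2$ and then lifts to $f$. The lifting restricts to $x_1$ and $x_2$ on the two copies of $h_1$, since $t$ is injective on maps from $h_1$; whence $\beta_1 = \beta_2$. Thus $t$ is bijective on the arrows of the codomains, and so invertible.
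\end{proof}

\begin{Prop}\label{prop:finite}
$\E$-exactness is axiomatised by a single first-order sentence.
\end{Prop}
\begin{proof}
Let $\Delta$ be a finite set of cells of $\K$, closed under taking boundaries. An assignment of cells $X(c)$ to the $c \in \Delta$ is a \emph{$\Delta$-kernel} of $e$ if it is isomorphic to the restriction of $\ker e$. This is first-order: it says that the objects $X(h)$ carry limit cones exhibiting them as $\{h,e\}$, compatibly with the $1$-cells and $2$-cells in $\Delta$. We use the compactness theorem twice. The entailments it provides are provable, and so hold also in large $2$-categories.

First, adjoin constants for two maps $e$ and $e'$, for cells $X(c)$ indexed by all the cells of $\K$, and for two families of cones. Consider the theory asserting that finite limits exist, that $e$ and $e'$ are $\E$-covers, and that the cones exhibit $X$ as the kernel of both. By Theorem~\ref{thm:axioms}(c) it entails $e \cong e'$. So there is a finite $\Delta$ such that \emph{any two $\E$-covers with a common $\Delta$-kernel are isomorphic}. Enlarge $\Delta$ to contain the three objects of Lemma~\ref{lem:generators}.

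Second, let $\Theta$ be the set of sentences asserting that $X$ is a $2$-functor preserving the terminal object, pullbacks and cotensors with $\mathbf 2$; that is, a congruence. Let $\kappa(X)$ assert that the restriction of $X$ to $\Delta$ is a $\Delta$-kernel of some $\E$-cover. By Theorems~\ref{thm:so} and~\ref{thm:axioms}(b), $\so$-exactness and $\Theta$ entail $\kappa(X)$. So $\so$-exactness and some finite conjunction $\vartheta(X)$ of members of $\Theta$ do so. We claim that a finitely complete $\C$ is $\E$-exact just when it satisfies
\begin{equation}\label{eq:sentence}
\forall X\, \big(\vartheta(X) \Rightarrow \kappa(X)\big)\ ,
\end{equation}
where the quantifier binds the finitely many constants which occur.

Suppose that $\C$ is $\E$-exact, and embed it in a $2$-topos $\T$ so as to be closed under quotients of congruences. If $\vartheta(X)$ holds in $\C$ then it holds in $\T$, and so $X$ restricts to a $\Delta$-kernel of an $\E$-cover $e$ of $\T$. By Lemma~\ref{lem:generators}, all of $\ker e$ lies in $\C$. Hence so does its quotient $e$, and $\kappa(X)$ holds in $\C$.

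Conversely, suppose that $\C$ satisfies~\eqref{eq:sentence}, and let $Y \colon \C \to \T$ be an embedding into a $2$-topos which preserves covers. A congruence $X$ in $\C$ restricts to a $\Delta$-kernel of an $\E$-cover $e$ of $\C$. Then $Ye$ and $Q(YX)$ are $\E$-covers with a common $\Delta$-kernel, and so isomorphic. Thus the image of $Y$ is closed under quotients of congruences.
\end{proof}

\subsection{An ultrapower of $\cat{Cat}$}\label{subsec:ultra}
Now let $(\E,\M)$ be any finitely generated enriched system. Let $\cat{Cat}_c$ be a small $2$-category equivalent to that of countable categories. It is closed in $\cat{Cat}$ under finite limits and countable colimits, and so by Theorem~\ref{thm:embedding} is $\so$-exact, $\E$-exact and $\E$-regular. Let $\U$ be its ultrapower with respect to $U$. The cells of $\U$ are classes $[c_n]$ of sequences of cells, and $\U(1,\thg)$ sends $[c_n]$ to the ultraproduct $\prod_U c_n$. This one $2$-category detects all the systems outside our list.

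\begin{Prop}\label{prop:ultra}
If $\U$ is $\E$-regular, then $(\E,\M)$ is definable.
\end{Prop}
\begin{proof}
Let $L$ be the lex left adjoint of $Y \colon \U \to \Phi(\U)$, for the weight $\im$. We first show that if $P \in \Phi(\U)$ has $LP \cong 1$, then $P(1)$ is non-empty. Let $0 \in \U$ be the class of the empty category. Every object of $\U$ either receives a map from $1$ or is isomorphic to $0$. So if $P(1)$ were empty, there would be a map $P \to Y0$, and hence a map $1 \cong LP \to 0$, which is absurd.

It follows that any $w \colon P \to P'$ in $\Phi(\U)$ which is inverted by $L$ has an invertible component $w_1$ at $1$. Indeed, the pullback of $w$ along any $Y1 \to P'$ has its domain sent by $L$ to $1$, and so $w_1$ is surjective on objects. If $x,y \colon Y1 \to P$ have $wx = wy$, then their equaliser is sent by $L$ to $1$, and so $x = y$. Thus $w_1$ is bijective on objects, and the same argument for $w^\mathbf 2$ shows that it is bijective on arrows.

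We now verify condition (b) of Proposition~\ref{prop:definable}; closure under finite products holds because the system is enriched. Let $p_n \in \E$ be functors between countable categories, and let $p = [p_n]$. The pointwise factorisation $Yp = me$ has its middle object $P$ in $\Phi(\U)$. The unit $P \to YLP$ is inverted by $L$, and so is invertible at $1$. Writing $Le = [e'_n]$, we deduce that $\prod_U e'_n$ is isomorphic to the component of $e$ at $1$, and so lies in $\E$. Now $Lm = [m'_n]$ is an $\M$-map, and $p = Lm \circ Le$. By \L o\'s's theorem, for almost all $n$ we have $p_n = m'_ne'_n$ with $m'_n \in \M$, so that $p_n$ is a retract of $e'_n$ by orthogonality. Hence $\prod_U p_n$ is a retract of $\prod_U e'_n$, and lies in $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the twenty-eight systems, (a), (b) and (c) hold by Theorem~\ref{thm:axioms}(a), Proposition~\ref{prop:finite} and Theorem~\ref{thm:so}. For any system, these imply (d), (e) and (f) respectively. Since $\U$ satisfies the same first-order sentences as $\cat{Cat}_c$, each of (d), (e) and (f) implies that $\U$ is $\E$-regular. The system is then one of the twenty-eight by Proposition~\ref{prop:ultra} and Theorem~\ref{thm:classification}.
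\end{proof}

\section{Stable factorisation systems}\label{sec:stable}
A factorisation system is \emph{stable} if its left class is closed under pullback. Stability can take the place of closure under products in Proposition~\ref{prop:chain}, with a simpler proof which works in any dimension. Let $n\text-\cat{Cat}$ be the category of strict $n$-categories, so that $0\text-\cat{Cat} = \cat{Set}$, and $n\text-\cat{Cat} = \V\text-\cat{Cat}$ for $\V = (n-1)\text-\cat{Cat}$. For a class $\E'$ of maps in $\V$, let $\B(\E')$, respectively $\Ss(\E')$, comprise the $\V$-functors which act on hom-objects by maps in $\E'$ and are bijective, respectively surjective, on objects.

\begin{Thm}\label{thm:stable}
For $n \geqslant 1$, the left classes of stable factorisation systems on $n\text-\cat{Cat}$ are the class of all maps; the classes $\B(\E')$ with $\E'$ a stable left class on $(n-1)\text-\cat{Cat}$; and the classes $\Ss(\E')$ with $\E'$ such a class containing $1+1 \to 1$. For every $n \geqslant 0$ there are exactly $3n+3$ stable factorisation systems on $n\text-\cat{Cat}$.
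\end{Thm}
\begin{proof}
Let $(\E',\M')$ be a stable system on $\V$. Then $\E'$ is closed under finite products, so as in Lemma~\ref{lem:basic}(a), $\B(\E')$ is a left class, whose right class comprises the maps locally in $\M'$. Lemma~\ref{lem:basic}(b) holds for $\V$-categories with the same proof, taking $\mathbf I$ to have terminal hom-objects.

Suppose that $\E'$ contains $1+1 \to 1$, and so each $X + X \to X$; then $\M'$ consists of monomorphisms. Given $m \colon P \to B$ locally in $\M'$, call two objects of $P$ equivalent if there is an isomorphism between them over an identity. This isomorphism is unique. Conjugating by these isomorphisms gives a surjective equivalence over $B$ from $P$ to the full subcategory $P'$ on a set of representatives. The map $P' \to B$ is locally in $\M'$ and right orthogonal to $\mathbf I \to 1$, and all such maps are right orthogonal to $\Ss(\E')$. So $\Ss(\E')$ is also a left class. Both kinds of class are clearly stable.

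Conversely, let $(\E,\M)$ be stable on $\V\text-\cat{Cat}$. If some member of $\E$ misses an object, then $0 \to 1$ is in $\E$ by stability. So then is each $0 \to X$, and by cancellation so is every map. Suppose therefore that all members of $\E$ are surjective on objects. Define $\Sigma X$ for $X \in \V$ as for sets, and factorise $\Sigma u \colon \Sigma X \to \Sigma X'$ through $P$. Pulling back along either object $1 \to \Sigma X'$ gives a factorisation of $1 \to 1$; so both fibres of $P$ are terminal, and $P$ has the form $\Sigma Z$. It follows that $\E' = \{u \mid \Sigma u \in \E\}$ and $\M' = \{u \mid \Sigma u \in \M\}$ form a factorisation system on $\V$, stable because $\Sigma$ preserves pullbacks. Members of $\M$ are right orthogonal to $\Sigma\E'$, and so locally in $\M'$. Hence $\B(\E') \subseteq \E$.

Given $f \colon A \to B$ in $\E$ and $x,y \in A$, freely adjoin to $A$ new objects $s,t$ and arrows $s \to x$ and $y \to t$. Push out $f$ along this extension, and pull back the result to the full subcategory on $s$ and $t$. This yields $\Sigma f_{x,y}$, which is thus in $\E$. Hence $\E \subseteq \Ss(\E')$. If $\E \neq \B(\E')$, then by cancellation $\E$ contains a non-invertible surjective equivalence, and so $\E = \Ss(\E')$ by Lemma~\ref{lem:basic}(b). In this case the pushout $\mathbb Z \to 1$ of $\mathbf I \to 1$ is locally in $\E'$, and $\E'$ contains the retract $1 + 1 \to 1$ of its action on homs.

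It remains to count. A stable left class on $\cat{Set}$ containing a non-surjection is everything, as above; and one containing a non-injection contains $2 \to 1$ and so all surjections. Thus there are three, of which two contain $1 + 1 \to 1$. For $n \geqslant 1$ the listed classes are distinct, and again exactly two contain $1+1 \to 1$: that of all maps, and $\Ss(\E')$ for the unique $\E'$ containing $0 \to 1$. So the total increases by three with each dimension.
\end{proof}

For $n = 1$ the six left classes are the isomorphisms, all functors, those of the three systems of~\cite{BG}, and $\E_{\text{full},\{=\}}$. In particular, every stable factorisation system on $\cat{Cat}$ is definable.

\section{Examples}\label{sec:examples}
We close by applying Theorem~\ref{thm:main} to particular systems. In the negative examples we use that each of the twenty-eight left classes either consists of weakly full functors or contains the inclusion $\Sigma(0 \to 1) \colon 1 + 1 \to \mathbf 2$.

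\subsection{The stable systems}
For (bijective on objects, fully faithful), the test maps are $f$ and $\delta_f$; this accounts for the condition on diagonals discovered in~\cite[Theorem~43]{BG}. For (bijective on objects and full, faithful) they are $f$, $\delta_f$ and $\gamma_f$, as in~\cite[Theorem~48]{BG}. Propositions~53 and~54 of~\cite{BG} show that $\so$-exact $2$-categories are exact for the first of these systems and regular for the second; by Theorem~\ref{thm:so} they are exact for both.

The remaining non-trivial stable system has left class $\E_{\text{full},\{=\}}$ and test maps $f$ and $\gamma_f$. Its right class comprises the faithful functors which are \emph{amnestic}, in that every isomorphism over an identity is an identity. Since $\cat{Cat}(\D)$ is $\so$-exact for any small Barr-exact category $\D$~\cite[Section~8.4]{BG}, it is exact for this system, and indeed for all twenty-eight.

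\subsection{(Final, discrete fibration)}
The comprehensive system is generated by the functor $1 \to \mathbf 2$ picking out the codomain, and is enriched since discrete fibrations are closed under $(\thg)^\mathbf 2$. The functor $\mathbf 2 \to 1$ is final and not weakly full, whilst $1 + 1 \to \mathbf 2$ is not final. So neither regularity nor exactness for this system is first-order, and $\U$ is an $\so$-exact $2$-category which has neither property. The same holds for the dual system, whose right class is the discrete opfibrations.

\subsection{(Strong liberal, conservative)}
The system whose right class is the conservative functors is generated by $\mathbf 2 \to \mathbf I$, and is again enriched. This generator is not weakly full, whilst $1+1 \to \mathbf 2$ is conservative and non-invertible, and so not in the left class. The same conclusions follow. By Proposition~\ref{prop:comparison}, no kernel--quotient system converging immediately in $\cat{Cat}$ to this factorisation, or to the comprehensive one, has a first-order notion of regularity.

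\subsection{Killing torsion}
For a prime $p$, regard $\mathbb Z/p$ as a one-object category. The functor $g_p \colon \mathbb Z/p \to 1$ and $\mathbf 2 \times g_p$ generate a system whose right class comprises the functors $\cat{Cat}$-orthogonal to $g_p$; it is therefore enriched. For a prime $q$, this right class contains $g_q$ just when $q \neq p$, so these systems are pairwise distinct. There are thus infinitely many finitely generated enriched systems on $\cat{Cat}$, although only twenty-eight have first-order theories of regularity and exactness.

\end{document}
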